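\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Realizing Essential Surfaces in Knot Exteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an orientable surface of genus $g$ with an even number $b$ of boundary components embeds essentially in the exterior of some knot in $S^3$, with a boundary slope of denominator $q$, whenever $2g-2+b\ge bq$. If $2g-2+b\ge b(3q-2)$, the slope may be any prescribed fraction $p/q$. Both conditions are best possible up to a constant factor.
\end{abstract}

\section{Introduction}

Hatcher \cite{H} proved that a knot has only finitely many boundary slopes, and Hatcher and Oertel \cite{HO} proved that every rational number is a boundary slope of some knot. Less is known about which surfaces can occur with a given slope. Call a triple $(g,b,q)$, with $b,q\ge1$, {\it realizable} if the exterior of some knot in $S^3$ contains a connected essential surface $F$ of genus $g$, with $b$ boundary components, whose slope has denominator $q$. The {\it realization problem} of Ozawa and Rodr\'iguez-Viorato \cite{OR} asks which triples are realizable. They observe that an odd value of $b$ forces the slope to be zero, and for that slope Nogueira \cite{N} has realized every $b$ and every $g\ge1$. The main theorem of \cite{OR} is that for every even $b$ and every $q$, there is at least one $g$ for which $(g,b,q)$ is realizable.

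The genus cannot be chosen freely. Menasco and Thistlethwaite \cite{MT} bounded $-\chi(F)=2g-2+b$ from below by a multiple of $bq$ for alternating knots. For Montesinos knots, Ichihara and Mizushima \cite{IM} proved that
\begin{equation}\label{eqn:main}
2g-2+b\ \ge\ bq,
\end{equation}
apart from some explicit exceptions such as surfaces for the $(-2,3,n)$ pretzel knots.

In this paper we prove that this inequality is a {\it sufficient} condition: every triple with $b$ even which satisfies (\ref{eqn:main}) is realizable. We also prescribe the numerator. For every fraction $p/q$, every even $b$, and every $g$ with $2g-2+b\ge b(3q-2)$, there is a surface of genus $g$ with $b$ boundary components and slope exactly $p/q$. The bound does not depend on $p$. In the other direction, an area estimate of Agol \cite{A} leads to $2g-2+b>bq/11$ for every realizable triple with $q\ge2$.

This solves the realization problem up to a constant factor, but not completely. For $q\ge 2$ we do not classify the triples with $bq/11<2g-2+b<bq$, some of which, such as $(1,2,2)$, are realizable. We also say nothing new about planar surfaces with $q=1$, where the question contains the cabling conjecture. The knots we construct are satellites.

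All of our examples are built from one family of surfaces in the exterior of the 2-bridge link ${\cal L}_{3/16}$. The family comes from the classification of Floyd and Hatcher \cite{FH}, and its slopes are given by the method of Lash \cite{L} as improved by Hoste and Shanahan \cite{HS}. The idea of gluing such surfaces to surfaces for a companion knot is not new; see for example Baker, Motegi and Takata \cite{BMT}. What makes this particular family useful is that it carries out one step of the Euclidean algorithm on slopes, while lowering the Euler characteristic by exactly $bq$.

We describe the family in Section~\ref{section:link}. Section~\ref{section:constructions} uses it, together with cables and connected sums, to make new surfaces from old ones. The two realization theorems are proved in Section~\ref{section:realization} and the lower bound in Section~\ref{section:bound}. Finally, Section~\ref{section:example} works through the slope $8/13$.

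\section{A Family of Floyd--Hatcher Surfaces}
\label{section:link}

A compact, properly embedded surface is {\it essential} if it is orientable, incompressible and boundary incompressible, and no component is a sphere or is boundary parallel. It need not be connected. We write $E(K)$ for the exterior of a knot $K$. The curve $p\mu+q\lambda$ has slope $p/q$, where $\mu$ is the meridian and $\lambda$ the preferred longitude. We will use a standard fact. In an irreducible orientable 3-manifold bounded by incompressible tori, a connected, orientable, incompressible surface is boundary incompressible unless it is a boundary parallel annulus.

We recall what we need from \cite{FH}. The Farey edges joining a fraction of even denominator to one of odd denominator cut $\mathbb H^2$ into quadrilaterals. Choose a point $[u,v]$ on each such edge $uv$. This divides the edge into an $A$-edge, at the even end, and a $B$-edge, at the odd end. In each quadrilateral, join the four chosen points to form a rectangle. A side of the rectangle is a $C$-edge if it cuts off an even corner and a $D$-edge if it cuts off an odd corner. An edge path in the resulting diagram is {\it minimal} if no two consecutive edges belong to one triangle or to one rectangle.

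Let ${\cal L}_{u/v}=K_1\cup K_2$ be a 2-bridge link. An edge path $\gamma$ from $\frac10$ to $\frac uv$ determines a branched surface $\Sigma_\gamma$ in its exterior. A surface carried by $\Sigma_\gamma$ meets a meridian of $K_1$ in $\alpha$ points and a meridian of $K_2$ in $\beta$ points, where $\alpha\ge\beta$. It meets a generic level sphere in $\alpha+\beta$ arcs, and each edge of $\gamma$ contributes saddles as follows.
$$
\begin{array}{l|cccc}
\mbox{edge}&A&B&C&D\\
\hline
\mbox{saddles}&\beta&(\alpha-\beta)/2&\beta&\alpha-\beta
\end{array}
$$
The saddles of an $A$-edge or a $D$-edge may be divided in any way between two positions. The Euler characteristic is $\alpha+\beta$ minus the total number of saddles.

\begin{theorem}[Floyd and Hatcher]\label{thm:FH}
If $\gamma$ is minimal, then every orientable surface carried by $\Sigma_\gamma$ is incompressible and has no boundary parallel component.
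\end{theorem}

From now on $K_1\cup K_2$ is ${\cal L}_{3/16}$, whose linking number is $\pm4$. Let $X$ be its exterior, with boundary tori $T_1,T_2$ and preferred bases $\mu_i,\lambda_i$. Take $\gamma$ to be the path
$$
\tfrac10,\quad [\tfrac10,\tfrac01],\quad \tfrac01,\quad [\tfrac01,\tfrac16],\quad [\tfrac16,\tfrac15],\quad [\tfrac15,\tfrac3{16}],\quad \tfrac3{16}.
$$
Its edges have types $A,B,B,C,D,A$. The $C$-edge lies in the quadrilateral $\{\frac01,\frac16,\frac15,\frac14\}$, the $D$-edge lies in $\{\frac16,\frac2{11},\frac3{16},\frac15\}$, and the two $B$-edges do not lie on a common quadrilateral. No triangle or rectangle has sides of types $A$ and $B$, or $B$ and $C$, or $D$ and $A$. Hence $\gamma$ is minimal. There are $2\alpha+\beta$ saddles in all, so a surface carried by $\Sigma_\gamma$ has
\begin{equation}\label{eqn:chi}
\chi=-\alpha.
\end{equation}

Its boundary curves, oriented in parallel on each torus, represent $M_1\mu_1+\alpha\lambda_1$ and $M_2\mu_2+\beta\lambda_2$, where
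\begin{equation}\label{eqn:slopes}
(M_1,M_2)=(\beta-3\alpha,\ \alpha-\beta).
\end{equation}
This is the entry $(-3+t^{-1},-1+t)$ for $3/16$ in the tables of \cite{HS}, with $t=\alpha/\beta$. (We choose between the link and its mirror image so that the signs agree with our convention.) To match the entry with $\gamma$, apply Lemmas~3 and~4 of \cite{HS}. The path $\frac10,\frac01,\frac16,\frac15,\frac3{16}$ of $A$ and $B$-edges contributes $(-\alpha,-\beta)$. Pushing it across the corner at $\frac16$ adds $(0,2\beta)$, and pushing it across the corner at $\frac15$ adds $(\beta-\alpha,\alpha-\beta)$. The change to preferred longitudes adds $(-\alpha,-\beta)$.

\begin{lemma}\label{lemma:P}
Let $1\le q'<q$ be relatively prime and let $a=q-q'$. Then $X$ contains a connected, separating, essential surface $P$ with $\chi(P)=-2q$, whose boundary consists of two curves of slope $a/q-3$ on $T_1$ and two curves of slope $q'/a$ on $T_2$.
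\end{lemma}

{\bf Proof:} Let $P$ be carried by $\Sigma_\gamma$ with $\alpha=2q$ and $\beta=2a$. Since $\beta$ and $\alpha-\beta$ are at least 2, we may take all weights to be positive. The Euler characteristic and the boundary are given by (\ref{eqn:chi}) and (\ref{eqn:slopes}).

The surface meets both meridians an even number of times, so its class in $H_2(X,\partial X;\mathbb Z/2)\cong H^1(X;\mathbb Z/2)$ is zero. Thus $P$ is the frontier of a region of $X$, and in particular it is orientable. By Theorem~\ref{thm:FH} it is essential.

Each component of $P$ is itself carried by $\Sigma_\gamma$, with weights $\alpha'>0$ and $\beta'$. It has the same slope on $T_1$ as $P$, so (\ref{eqn:slopes}) gives $\beta'/\alpha'=a/q$. Hence it meets both tori. If $P$ were disconnected, a component would have exactly one boundary curve on each torus, and we would have
$$(a-3q)\mu_1+q\lambda_1=\pm(q'\mu_2+a\lambda_2)\quad\mbox{in } H_1(X).$$
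Here $\lambda_1=\pm4\mu_2$ and $\lambda_2=\pm4\mu_1$. Comparing the coefficients of $\mu_2$ gives $4q=q'$, which is impossible.
\hfill $\Box$

\section{Three Constructions}
\label{section:constructions}

We first record how surfaces will be glued.

\begin{lemma}\label{lemma:glue}
Suppose $E(K)$ is cut along tori into irreducible pieces with incompressible boundary. Let $F$ be a connected surface in $E(K)$ which meets each piece in an essential surface. If $\chi(F)<0$ and $F$ has a positive even number of boundary components, then $F$ is essential.
\end{lemma}

{\bf Proof:} The boundary curves of $F$ are parallel, so $F$ meets a meridian an even number of times. Therefore $F$ is null-homologous mod 2, and so it is separating and orientable.

If $F$ is compressible, choose a compressing disk $D$ meeting the tori in as few components as possible. An innermost circle of intersection bounds a disk in one of the tori. This disk misses $F$, since $F$ meets the tori in essential curves, and so the circle can be removed. An outermost arc cuts off a subdisk of $D$ lying in one piece. The part of $F$ in that piece is boundary incompressible and the torus is incompressible, so the arc can be removed as well. Thus $D$ lies in one piece, where $F$ is incompressible, a contradiction. Since $\chi(F)<0$, the surface is neither boundary compressible nor boundary parallel.
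\hfill $\Box$

\medskip

Suppose a surface has $2m$ parallel boundary curves on a torus $T$ and that every component meets $T$. We call it {\it nested along $T$} if the curves can be numbered in cyclic order by $\mathbb Z/2m$ so that curves $i$ and $1-i$ always lie on the same component. A connected surface with $2m$ curves on $T$ is nested. So are $m$ parallel copies of a connected separating surface with two curves on $T$, since the copies meet $T$ in the order $1,\dots,m,m,\dots,1$.

\begin{lemma}\label{lemma:nested}
Let $F_1$ and $F_2$ lie on opposite sides of a torus $T$. Suppose both are nested along $T$, with $2m$ curves of the same slope. After an isotopy near $T$, they fit together to form a connected surface.
\end{lemma}

{\bf Proof:} Make the curves coincide and use the numbering which belongs to $F_1$. Then $F_2$ joins curve $i$ to curve $c-i$ for some odd $c$. Sliding the boundary of $F_2$ around $T$ by one position changes $c$ by 2, so we may assume that $c=-1$. In the union, curve $i$ is now joined to curve $1-i$, and through it to curve $i-2$. Hence all the curves lie on one component.
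\hfill $\Box$

\medskip

For a surface in a knot exterior, ``nested'' refers to the boundary torus. The first construction is the one which changes the denominator.

\begin{lemma}\label{lemma:satellite}
Let $1\le q'<q$ be relatively prime, let $a=q-q'$, and let $\tau$ be an integer. Suppose the exterior of a nontrivial knot $J$ contains a nested essential surface $G$ with $b=2m$ boundary components and slope $a/q'+\tau$. Then the exterior of some satellite of $J$ contains a connected essential surface $F$ with $b$ boundary components, slope $a/q-3+16\tau$, and
$$\chi(F)=\chi(G)-bq.$$
\end{lemma}

{\bf Proof:} The exterior $V$ of $K_2$ is a solid torus containing $K_1$, with meridian $\lambda_2$ and longitude $\mu_2$. Identify $V$ with a tubular neighborhood of $J$, preserving orientation, so that
$$\lambda_2\mapsto\mu_J,\qquad \mu_2\mapsto\lambda_J+\tau\mu_J.$$
Let $K$ be the image of $K_1$, so that $E(K)=X\cup E(J)$. The curve $q'\mu_2+a\lambda_2$ is sent to $(a+\tau q')\mu_J+q'\lambda_J$, which is the slope of $G$.

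Take $m$ parallel copies of the surface $P$ of Lemma~\ref{lemma:P}. They are nested along $T_2$, so by Lemma~\ref{lemma:nested} they fit together with $G$ to form a connected surface $F$. It has $b$ boundary components and Euler characteristic $\chi(G)-2qm$. This is negative, because $G$ has no disk components. By Lemma~\ref{lemma:glue}, $F$ is essential. Finally, the winding number of $K_1$ in $V$ is $\pm4$, so passing to the preferred longitude of $K$ adds $16\tau$ to every slope on $T_1$ (see \cite{G}).
\hfill $\Box$

\medskip

The second construction provides the surfaces to start from. Their Euler characteristic can be adjusted in steps of 2, no matter how many boundary components they have.

\begin{lemma}\label{lemma:cable}
For all $m\ge1$ and $h\ge0$, the exterior of some nontrivial knot contains a nested essential surface $G$ with $2m$ boundary components, $\chi(G)=-2h$, and an integral slope $s$ with $|s|\ge2$.
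\end{lemma}

{\bf Proof:} We use induction on $h$, for all $m$ at once. For $h=0$, take $m$ parallel copies of the cabling annulus of a trefoil.

Let $h\ge1$. We claim that $(h,2,2)$ is realizable. For $h=1$, the exterior of the $(-2,3,7)$ pretzel knot contains an essential twice-punctured torus of slope $37/2$; see \cite{HO, EM}. For $h\ge2$, induction gives a surface with two boundary components, integral slope, and Euler characteristic $-2(h-2)$. Apply Lemma~\ref{lemma:satellite} to it with $q=2$ and $q'=1$. The result is connected, has two boundary components and Euler characteristic $-2h$, and its slope has denominator 2. This proves the claim.

So let $F'\subset E(J')$ be a connected essential surface of genus $h$ with two boundary curves of slope $v/2$, where $v$ is odd. Let $J$ be the $(2,v)$-cable of $J'$. The cable space between $\partial E(J')$ and $\partial E(J)$ is Seifert fibered over an annulus with one cone point. The fiber has slope $v/2$ on $\partial E(J')$ and slope $2v$ on $\partial E(J)$.

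In the base annulus choose $m-1$ parallel arcs, with ends on the circle corresponding to $\partial E(J)$, which separate the cone point from the other circle. Choose also two parallel arcs, disjoint from these, which join the two circles. Over the first arcs lie cabling annuli $G_1,\dots,G_{m-1}$ for $J$, numbered outward from the cone point. Attach the annuli over the last two arcs to $F'$ to obtain a surface $G_m$. It is homeomorphic to $F'$, and is essential by Lemma~\ref{lemma:glue}. The surfaces $G_i$ meet $\partial E(J)$ in the cyclic order $1,\dots,m,m,\dots,1$, so their union $G$ is nested. It has slope $2v$ and Euler characteristic $-2h$.
\hfill $\Box$

\medskip

The third construction corrects the integer part of a slope.

\begin{lemma}\label{lemma:sum}
Suppose the exterior of a nontrivial knot $J_1$ contains a nested essential surface $G$ with an even number $b$ of boundary components and slope $p/q$. If $q\ge2$, suppose that $G$ is connected. Then for every integer $n$ with $|n|\ge2$, some knot exterior contains a connected essential surface $F$ with $b$ boundary components, slope $p/q+n$, and
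$$\chi(F)=\chi(G)-bq.$$
\end{lemma}

{\bf Proof:} Let $J_2$ be a $(|n|,\pm1)$-cable of a trefoil whose cabling annulus has slope $n$. We have $E(J_1\#J_2)=E(J_1)\cup Y\cup E(J_2)$, where $Y$ is the product of a pair of pants with a circle. The circle is the meridian $\mu$ of all three knots. The group $H_1(Y)$ has basis $\mu,\lambda_{J_1},\lambda_{J_2}$, and the longitude of $J_1\#J_2$ is homologous to $\lambda_{J_1}+\lambda_{J_2}$.

Consider the primitive class in $H^1(Y)$ which takes the values $q,-p,-qn$ on this basis. It is represented by a fibration $Y\to S^1$ whose fiber is a connected $q$-fold cover of the pair of pants. The fiber is essential in $Y$ and has Euler characteristic $-q$. Its boundary consists of one curve of slope $p/q$ on $\partial E(J_1)$, of $q$ curves of slope $n$ on $\partial E(J_2)$, and of one curve of slope $p/q+n$ on $\partial E(J_1\#J_2)$.

Let $H$ be the union of $b$ fibers, and attach it to $G$. If $G$ is connected then so is $G\cup H$. If $q=1$, the components of $H$ match the curves on $\partial E(J_1)$ with those on $\partial E(J_2)$ in cyclic order. In either case $G\cup H$ is nested along $\partial E(J_2)$, where it has $bq$ curves. Using Lemma~\ref{lemma:nested}, attach $bq/2$ parallel cabling annuli for $J_2$ so as to obtain a connected surface $F$. It has the stated boundary and Euler characteristic, and it is essential by Lemma~\ref{lemma:glue}.
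\hfill $\Box$

\section{The Realization Theorems}
\label{section:realization}

We can now state the main results.

\begin{theorem}\label{thm:triple}
Let $b\ge2$ be even and let $q\ge1$. If $2g-2+b\ge bq$, then $(g,b,q)$ is realizable.
\end{theorem}

\begin{theorem}\label{thm:slope}
Let $b\ge2$ be even and let $p/q$ be any fraction in lowest terms with $q\ge1$. If $2g-2+b\ge b(3q-2)$, then the exterior of some knot in $S^3$ contains a connected essential surface of genus $g$ with $b$ boundary components and slope $p/q$.
\end{theorem}

The second theorem rests on the following lemma, in which Lemma~\ref{lemma:satellite} is applied once for each step of the Euclidean algorithm.

\begin{lemma}\label{lemma:euclid}
For each fraction $p/q$ in lowest terms with $q\ge 1$, there is an integer $c$ with $0\le c\le 2q-2$ and the following property. For every even $b\ge2$ and every $h\ge0$ there are two nested essential surfaces, in the exteriors of nontrivial knots, such that
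\begin{enumerate}
\item each has $b$ boundary components and Euler characteristic $-cb-2h$;
\item each is connected if $q\ge2$;
\item their slopes are congruent to $p/q$ modulo $1$ and differ by at least $4$.
\end{enumerate}
\end{lemma}

{\bf Proof:} We use induction on $q$. If $q=1$, let $c=0$ and take the surface of Lemma~\ref{lemma:cable} and its mirror image.

Suppose $q\ge2$. By taking mirror images, the statement for $p/q$ is equivalent to the statement for $-p/q$. We may therefore assume that $p\equiv-q' \pmod q$ with $1\le q'\le q/2$. Put $a=q-q'$, so that $a/q\equiv p/q$ modulo 1. By induction the lemma holds for $a/q'$, with a constant $c'\le 2q'-2$. It provides two surfaces with slopes $a/q'+\tau_1$ and $a/q'+\tau_2$, where $\tau_1$ and $\tau_2$ are integers differing by at least 4. Lemma~\ref{lemma:satellite} turns these into connected surfaces with slopes $a/q-3+16\tau_i$ and Euler characteristic $-(c'+q)b-2h$. So we may take
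$$c=c'+q\le 2q'-2+q\le 2q-2.$$
\hfill $\Box$

\medskip

{\bf Proof of Theorem~\ref{thm:slope}:} Let $c$ be given by Lemma~\ref{lemma:euclid}. Since $b$ is even and $c+q\le 3q-2$, we may write
$$2g-2+b=(c+q)b+2h$$
with $h$ a nonnegative integer. Of the two surfaces which the lemma provides for $b$ and $h$, at least one has a slope $r$ such that the integer $n=p/q-r$ satisfies $|n|\ge2$. Apply Lemma~\ref{lemma:sum} to that surface. We obtain a connected essential surface with $b$ boundary components, slope $p/q$, and Euler characteristic $-(c+q)b-2h$. Its genus is therefore $g$.
\hfill $\Box$

\medskip

{\bf Proof of Theorem~\ref{thm:triple}:} For $q=1$ this is contained in Theorem~\ref{thm:slope}. For $q\ge2$, write $2g-2+b=bq+2h$ with $h\ge0$. Lemma~\ref{lemma:cable} gives a nested surface with $b$ boundary components, integral slope, and Euler characteristic $-2h$. Apply Lemma~\ref{lemma:satellite} to it with $q'=1$. The result is a connected essential surface with $b$ boundary components and Euler characteristic $-bq-2h$, whose slope is congruent to $-1/q$ modulo 1.
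\hfill $\Box$

\section{A Lower Bound}
\label{section:bound}

We now show that the order of growth in Theorems~\ref{thm:triple} and \ref{thm:slope} cannot be improved. For hyperbolic knots the argument is Agol's \cite{A}. We only need to carry it through the torus decomposition, and we have not tried to find the best constant.

Let $Y$ be an orientable hyperbolic 3-manifold of finite volume. Expand one of its cusps until it is maximal, and measure lengths on the boundary torus $T$ of that cusp. We use three facts.
\begin{enumerate}
\item If an essential surface $S$ has $n$ boundary curves of length $\ell$ on $T$, then $n\ell\le-6\chi(S)$ \cite[Theorem 5.1]{A}.
\item The area of $T$ is at least $3.35$ \cite{CM}; see also \cite[Section 8]{A}.
\item If $Y$ is the complement of a knot in $S^3$, then the meridian has length at most 6 \cite{A, La}.
\end{enumerate}

\begin{theorem}\label{thm:bound}
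Let $F$ be an essential surface in the exterior of a knot $K$, with $b\ge1$ boundary components whose slope $r$ has denominator $q\ge2$. Then $-\chi(F)>bq/11$.
\end{theorem}

{\bf Proof:} The knot is nontrivial, and we use induction on the number of pieces in the torus decomposition of $E(K)$. Isotope $F$ to meet the tori minimally. It then meets each piece in an essential surface with no disk components, so each of these parts has $\chi\le0$. Let $Y$ be the piece containing $\partial E(K)$.

Suppose first that $Y$ is hyperbolic, and take the maximal cusp at $K$. We claim that the meridian has length $\ell(\mu)\le6$. If $Y=E(K)$ this is the third fact. Otherwise the union of $Y$ with a neighborhood of $K$ is the complement in $S^3$ of some nontrivial knot exteriors. Since $S^3$ contains no incompressible torus, this union has compressible boundary. A compressing disk meeting $K$ in the least number $n$ of points intersects $Y$ in an essential planar surface of Euler characteristic $1-n$. Here $n\ge1$, because $\partial Y$ is incompressible. The first fact gives $n\ell(\mu)\le6(n-1)$, which proves the claim.

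The first fact also gives $b\,\ell(r)\le-6\chi(F\cap Y)\le-6\chi(F)$. The slopes $\mu$ and $r$ span a parallelogram whose area is $q$ times that of the cusp torus. Hence
$$3.35\,bq\ \le\ b\,\ell(r)\,\ell(\mu)\ \le\ -36\chi(F),$$
and $3.35/36>1/11$.

Now suppose that $Y$ is Seifert fibered. It is a torus knot exterior, a composing space, or a cable space. The fiber slope on $\partial E(K)$ is meridional or integral. Since $q\ge2$, the surface $F\cap Y$ is not vertical, and so it is horizontal. A horizontal surface in a torus knot exterior has slope zero, so that case does not occur. In a composing space, $F\cap Y$ is a $bq$-fold cover of a planar surface with at least three boundary components, and so $-\chi(F)\ge bq$.

Finally let $Y$ be a cable space, with winding number $w\ge2$ and companion $J$. In $H_1(Y)$ we have $\mu_J=w\mu$ and $\lambda=w\lambda_J$. Orient $F\cap Y$ transversely by the fibers. Its boundary curves on each torus are then coherently oriented, so it meets $\mu_J$ in $wbq$ points and has slope $r/w^2$ on $\partial E(J)$. This slope is not an integer. Applying the inductive hypothesis to $F\cap E(J)$ gives $-\chi(F)>wbq/11$.
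\hfill $\Box$

\section{An Example}
\label{section:example}

We follow the proof of Theorem~\ref{thm:slope} for the slope $8/13$. The Euclidean algorithm in Lemma~\ref{lemma:euclid} passes through the denominators $13,5,2,1$. Start with $b/2$ cabling annuli of slope 6 for a trefoil. Table~\ref{table:example} shows the effect of three applications of Lemma~\ref{lemma:satellite}, followed by one application of Lemma~\ref{lemma:sum}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.2}
\caption{Building a surface of slope $8/13$ with $b$ boundary components.}
\label{table:example}
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
step&$q$&$q'$&$a$&$\tau$&slope&$-\chi$\\
\hline
\hline
annuli&$1$&&&&$6$&$0$\\
satellite&$2$&$1$&$1$&$5$&$155/2$&$2b$\\
satellite&$5$&$2$&$3$&$76$&$6068/5$&$7b$\\
satellite&$13$&$5$&$8$&$1212$&$19389+8/13$&$20b$\\
connected sum&$13$&&&&$8/13$&$33b$\\
\hline
\end{tabular}
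\end{center}
\end{table}

The final surface has genus $16b+1$. Starting instead from the other surfaces of Lemma~\ref{lemma:cable}, or their mirror images, gives every larger genus. If we ask only that the denominator be 13, then Theorem~\ref{thm:triple} gives every genus $g\ge 6b+1$. Theorem~\ref{thm:bound} rules out $g\le b/11+1$.

The formulas of Section~\ref{section:link} can also be checked against a familiar surface. In Lemma~\ref{lemma:P} take $q=2$ and $q'=a=1$, and cap off the two curves of $P$ on $T_2$ with disks. This amounts to taking an unknotted companion and $\tau=-1$ in Lemma~\ref{lemma:satellite}. The result has two boundary components, Euler characteristic $-2$, and slope $1/2-3-16=-37/2$. Up to mirror image, these are the invariants of the twice-punctured torus for the $(-2,3,7)$ pretzel knot.

\end{document}
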